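\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[Quasiconformal cylinders and quasisymmetric factors]{Quasiconformal cylinders and quasisymmetric factors of Euclidean space}
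\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V\"ais\"al\"a proved that the cylinder over a planar domain is quasiconformally equivalent to a ball exactly when the domain, in its inner metric, is bi-Lipschitz equivalent to a disk or a half-plane. We show that this fails in every higher dimension: there is a domain $G\subset\RR^3$ such that $G\times\RR^k$ is a quasiconformal ball for all $k$, although the inner metric of $G$ has no bi-Lipschitz embedding in Hilbert space. Control of measure does survive. In all dimensions, the base of such a cylinder is a John domain with upper Ahlfors regular boundary. We prove parallel results for metric spaces whose product is quasisymmetric to a Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two related questions about the quasiconformal geometry of Cartesian products. A quasiconformal map may rescale its domain by a factor that varies wildly from point to point. Taking the product with a line appears to remove this freedom, since the line supplies a unit of length that is the same at every point of the base. One therefore expects the \emph{quasiconformal} geometry of a product to remember the \emph{bi-Lipschitz} geometry of its factors.

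Call a domain in $\RR^d$ a \emph{quasiconformal ball} if it can be mapped quasiconformally onto the unit ball. Our first question is about domains.

\begin{question}\label{q:domains}
If $G\times\RR$ is a quasiconformal ball, how closely must $G$ resemble a ball or a half-space?
\end{question}

The second is its counterpart for metric spaces, such as the boundaries of these domains.

\begin{question}\label{q:spaces}
If $X\times Y$ is quasisymmetrically equivalent to a Euclidean space, how closely must $X$ and $Y$ resemble Euclidean spaces?
\end{question}

For domains, resemblance is measured in the inner metrics.

\begin{definition}
Let $G\subset\RR^n$ be a domain. The \emph{inner length distance} $\ell_G(v,w)$ is the infimum of the lengths of the curves joining $v$ to $w$ in $G$. The \emph{inner diameter distance} $d_G(v,w)\leq\ell_G(v,w)$ is the infimum of their diameters.

The domain is \emph{$C$-John} if any two of its points can be joined by a curve $\gamma\subset G$ such that each $w\in\gamma$ cuts $\gamma$ into two arcs, one of which has length at most $C\dist(w,\partial G)$.
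\end{definition}

The problem of recognizing quasiconformal balls in space goes back to Gehring and V\"ais\"al\"a \cite{GV}. For cylinders in $\RR^3$ it has a complete solution, which confirms the expectation above.

\begin{theorem}[V\"ais\"al\"a \cite{Va}]\label{thm:vaisala}
For a simply connected domain $G\subsetneq\RR^2$, the following are equivalent.
\begin{enumerate}[(1)]
\item $G\times\RR$ is a quasiconformal ball.
\item $G$ satisfies the internal chord-arc condition.
\item $(G,\ell_G)$ is bi-Lipschitz equivalent to a disk or a half-plane.
\end{enumerate}
\end{theorem}

Roughly, condition (2) says that any two boundary points are joined by a boundary arc of length at most a constant times their inner distance. It combines the John condition with a linear bound on the length of the boundary in each disk.

The implication (3)$\Rightarrow$(1) holds in every dimension. The substance of the theorem lies in the implications out of (1), whose proofs use that $\partial G$ is a curve and that a curve can be parametrized by arc length. To our knowledge, it has remained open whether they hold for $G\subset\RR^n$ with $n\geq3$. We settle this for both of them. Our main theorem shows that (1)$\Rightarrow$(3) fails.

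\begin{maintheorem}\label{thm:main}
There is a domain $G\subset\RR^3$ such that $G\times\RR^k$ is a quasiconformal ball for every $k\geq0$, but $(G,\ell_G)$ admits no bi-Lipschitz embedding into a Hilbert space.

Consequently, for every $n\geq3$, the domain $G\times\RR^{n-3}\subset\RR^n$ satisfies \textup{(1)}, but in its inner length metric it is not bi-Lipschitz equivalent to any convex domain.
\end{maintheorem}

In contrast, (1)$\Rightarrow$(2) has an analog in all dimensions.

\begin{maintheorem}\label{thm:john}
Let $n\geq2$ and $k\geq1$. Let $G\subset\RR^n$ be a domain such that $G\times\RR^k$ can be mapped $K$-quasiconformally onto the unit ball. Then $G$ is $C$-John, and
$$\HH^{n-1}(\partial G\cap B(x,R))\leq CR^{n-1}\quad\text{for all }x\in\partial G\text{ and }R>0.$$
The constant $C$ depends only on $K$, $n$, and $k$.
\end{maintheorem}

\begin{remark}
For $n\geq 3$ we do not obtain a condition that is both necessary and sufficient for (1). The conclusions of Theorem \ref{thm:john} hold for a solid torus, so they are not sufficient by themselves.
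\end{remark}

\subsection{Additional results: factors of Euclidean space}

Question \ref{q:spaces} has an answer of the same shape. Write $N(A,r)$ for the largest cardinality of an $r$-separated subset of $A$, and $\dim$ for topological dimension. The next theorem says that, in terms of size, the two factors are homogeneous and are snowflaked to exactly the same degree.

\begin{maintheorem}\label{thm:gauge}
Let $X$ and $Y$ be metric spaces, each with more than one point, and suppose that there is an $\eta$-quasisymmetric homeomorphism from $X\times Y$ onto $\RR^d$. Set $p=\dim X$ and $q=\dim Y$. Then $p+q=d$, and there is a non-decreasing function $\phi\colon(0,\infty)\to(0,\infty)$ such that
$$N(B(x,R),r)\approx\left(\frac{\phi(R)}{\phi(r)}\right)^{p}\quad\text{and}\quad N(B(y,R),r)\approx\left(\frac{\phi(R)}{\phi(r)}\right)^{q}$$
for all $x\in X$, $y\in Y$, and $0<r\leq R$. The implied constants depend only on $\eta$ and $d$. In particular, $X$ is Ahlfors $p$-regular if and only if $Y$ is Ahlfors $q$-regular.
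\end{maintheorem}

The function $\phi$ is needed: if $X$ and $Y$ are Euclidean spaces with the metrics $|\cdot|^\alpha$, $0<\alpha<1$, then $\phi(r)=r^{1/\alpha}$. When $Y=\RR^k$, one might hope to improve Ahlfors regularity of $X$ to a bi-Lipschitz parametrization. This is already false for surfaces.

\begin{maintheorem}\label{thm:surface}
There is an Ahlfors $2$-regular metric space $X$ such that $X\times\RR^k$ is quasisymmetrically equivalent to $\RR^{2+k}$ for every $k\geq0$, but $X$ admits no bi-Lipschitz embedding into a Hilbert space.
\end{maintheorem}

\subsection{Earlier work and methods}

Tukia \cite{Tu} showed that the product of a line and a snowflake curve is not quasisymmetric to the plane. Alestalo and V\"ais\"al\"a \cite{AV} studied the corresponding restrictions on the measures of two cells whose product embeds quasisymmetrically in the Euclidean space of the same dimension. Theorem \ref{thm:gauge} rests on an estimate of this length--volume type. What it adds is that nothing is assumed about either factor, and that the conclusion is uniform over all locations and scales.

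Semmes \cite{Se} in high dimensions, and Laakso \cite{La} in dimension two, constructed Ahlfors $n$-regular spaces that are quasisymmetric but not bi-Lipschitz to $\RR^n$. In particular, the case $k=0$ of Theorem \ref{thm:surface}, taken alone, is due to Laakso. Heinonen--Wu \cite{HW} and Pankka--Wu \cite{PW} found obstructions to parametrization that persist after multiplication by $\RR^k$. Theorem \ref{thm:surface} shows that Laakso's bi-Lipschitz obstruction, however, need not become a quasisymmetric obstruction for the product.

Our domain $G$ is a half-space from which a sparse hierarchy of sawtooth walls has been removed. Its non-embeddability comes from the diamond argument of \cite{La,LP}, which was adapted to slits by David and Eriksson-Bique \cite{DEB}. Flattening one wall stretches the walls of the next generation by a definite factor. On the cylinder, the $\RR^k$-directions must be stretched by the same factor, or else the dilatation accumulates. We achieve this with a corrugation in the manner of Kuiper \cite{Ku}. Related iterated corrugations produce the snowflaked surfaces of Bishop \cite{Bi} and David--Toro \cite{DT}.

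\section{Preliminaries}

\subsection{Notation}
Balls $B(x,r)$ are closed, and products of abstract metric spaces carry the maximum metric. A set is $r$-separated if its distinct points are at distance at least $r$. The Hausdorff content $\HH^p_\infty(A)$ is the infimum of $\sum(\diam A_i)^p$ over all countable covers of $A$, and $\HH^p$ is Hausdorff measure. An unbounded space is Ahlfors $p$-regular if it carries a measure giving every ball of radius $r$ mass comparable to $r^p$.

\subsection{Quasisymmetric and quasiconformal maps}
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f$ is \emph{$\eta$-quasisymmetric} if $d(v,w)\leq t\,d(v,w')$ implies $d(f(v),f(w))\leq\eta(t)\,d(f(v),f(w'))$. We use the following facts from \cite[Chapter 10]{He}. Such maps have quasisymmetric inverses, preserve boundedness, preserve the doubling property quantitatively, and extend to completions. If $E\subset E'$ have positive finite diameter, then
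\begin{equation}\label{eq:diam}
\frac{1}{2\eta\left(\frac{\diam E'}{\diam E}\right)}\leq\frac{\diam f(E)}{\diam f(E')}\leq\eta\left(\frac{2\diam E}{\diam E'}\right).
\end{equation}

A locally bi-Lipschitz homeomorphism $F$ between domains is quasiconformal if $\|DF\|\,\|(DF)^{-1}\|$ is essentially bounded. To pass from domains to their boundaries, we need the following special case of \cite[Theorem 2.20]{Va}.

\begin{theorem}[V\"ais\"al\"a]\label{thm:innerqs}
Let $F$ be a quasiconformal map of a domain $D\subset\RR^d$ onto a half-space, such that $|F(v)|\to\infty$ if and only if $|v|\to\infty$. Suppose that, for some $C$, every point of $D$ is the initial point of a $1$-Lipschitz curve $\gamma\colon[0,\infty)\to D$ with $\dist(\gamma(s),\partial D)\geq s/C$ for all $s$. Then $F$ is quasisymmetric from $(D,d_D)$ to the Euclidean metric.
\end{theorem}

\subsection{Topological dimension}
An \emph{$\epsilon$-map} is a continuous map whose fibers have diameter at most $\epsilon$. By Alexandroff's theorem, a compact metric space has dimension at most $q$ if and only if, for every $\epsilon>0$, it has an $\epsilon$-map into a polyhedron of dimension at most $q$. By Lebesgue's covering theorem, a $d$-dimensional cube of side greater than $\epsilon$ has no $\epsilon$-map into a polyhedron of dimension less than $d$. We also use the countable sum theorem and the inequality $\dim(X\times Y)\leq\dim X+\dim Y$. See \cite{HuW}.

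\subsection{The quasihyperbolic metric}\label{subsec:qh}
Let $D\subsetneq\RR^d$ be a domain and $u=\dist(\cdot,\partial D)$. The quasihyperbolic metric $\varrho$ has length element $|dv|/u(v)$. It is geodesic, and $[v,w]$ will denote a geodesic from $v$ to $w$. It satisfies
\begin{equation}\label{eq:qh}
\log\left(1+\frac{|v-w|}{u(v)}\right)\leq\varrho(v,w)\quad\text{and}\quad\left|\log\frac{u(v)}{u(w)}\right|\leq\varrho(v,w).
\end{equation}
A $K$-quasiconformal map $f$ of $D$ onto the unit ball is a quasi-isometry from $\varrho$ to the hyperbolic metric, with constants depending only on $K$ and $d$. For these facts, see \cite{GO}.

If such an $f$ exists, then by \cite[Section III.H.1]{BH} both $f$ and $f^{-1}$ send each geodesic to a set at bounded Hausdorff distance from a geodesic with the same endpoints. Moreover, there is a $\delta=\delta(K,d)$ such that each side of a geodesic quadrilateral in $D$ lies within distance $\delta$ of the union of the other three.

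\section{Comparing the factors of a product}

In this section we prove Theorem \ref{thm:gauge}.

\subsection{Two lemmas on Hausdorff content}
The first lemma is a standard quantitative form of Szpilrajn's inequality; compare \cite[Chapter VII]{HuW} and \cite[Section 4]{LW}.

\begin{lemma}\label{lem:grid}
Let $Z\subset\RR^d$ be compact, let $p\in\{1,\dots,d\}$, and suppose that $\HH^p_\infty(Z)<2^{-d}s^p$. Then $Z$ has a $2\sqrt d\,s$-map into a polyhedron of dimension at most $p-1$.
\end{lemma}

\begin{proof}
There are at most $2^d$ coordinate $p$-planes, and the projection of $Z$ to each has measure less than $2^{-d}s^p$. Hence there is a $w\in[0,s)^d$ such that no $z\in Z$ satisfies $z_i\in w_i+s\ZZ$ for $p$ different indices $i$. By compactness, there is an $\epsilon\in(0,s/2)$ such that no $z\in Z$ satisfies $\dist(z_i,w_i+s\ZZ)\leq\epsilon$ for $p$ different indices.

Let $\theta_i\colon\RR\to\RR$ collapse each interval $[w_i+ms+\epsilon,\,w_i+(m+1)s-\epsilon]$, $m\in\ZZ$, to its midpoint, and interpolate affinely in between. The map $z\mapsto(\theta_i(z_i))_i$ moves points by at most $\sqrt d\,s$ and sends $Z$ into a finite union of $(p-1)$-planes.
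\end{proof}

The second lemma turns a lower bound for the content of the slices into a comparison between the factors.

\begin{lemma}\label{lem:compare}
Let $A$ and $A'$ be compact metric spaces, and let $f\colon A\times A'\to\RR^d$ be an $\eta$-quasisymmetric embedding whose image has diameter $\Delta>0$. Suppose that $1\leq p\leq d$, that $\kappa>0$, and that
$$\HH^p_\infty(f(A\times\{a'\}))\geq\kappa\Delta^p\quad\text{for all }a'\in A'.$$
Then $N(A',r)\leq C\,N(A,r)^{(d-p)/p}$ for all $r>0$, where $C=C(\eta,d,\kappa)$.
\end{lemma}

\begin{proof}
Let $A_r\subset A$ and $A'_r\subset A'$ be $r$-separated sets of largest cardinality. For $v\in A_r\times A'_r$, put $\rho(v)=\diam f(B(v,r))\leq\Delta$. If $v,w\in A_r\times A'_r$ are distinct, then $\rho(v)\leq2\eta(1)|f(v)-f(w)|$. So the open Euclidean balls with centers $f(v)$ and radii $\rho(v)/(4\eta(1))$ are disjoint, and
$$\sum_{v\in A_r\times A'_r}\rho(v)^d\lesssim\Delta^d.$$
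For fixed $a'\in A'_r$, the balls $B((a,a'),r)$ with $a\in A_r$ cover $A\times\{a'\}$. Thus $\sum_a\rho(a,a')^p\geq\kappa\Delta^p$, and H\"older's inequality gives
$$\sum_{a\in A_r}\rho(a,a')^d\geq\kappa^{d/p}\Delta^d\,N(A,r)^{1-d/p}.$$
Summing over $a'\in A'_r$ proves the lemma.
\end{proof}

\subsection{The proof of Theorem \ref{thm:gauge}}
\begin{proof}
Let $f\colon X\times Y\to\RR^d$ be the given homeomorphism. Both factors are connected and doubling, and their balls are compact. In particular, $1\leq p,q\leq d$. We also have $p+q\geq d$.

We first show that $p+q\leq d$. By the sum theorem, there are compact sets $A\subset X$ and $A'\subset Y$ of dimensions $p$ and $q$. Since $f^{-1}$ is uniformly continuous on $f(A\times A')$, Alexandroff's theorem and Lemma \ref{lem:grid} show that $\HH^p_\infty(f(A\times\{a'\}))$ is bounded away from zero for $a'\in A'$. The same holds with the factors exchanged. Lemma \ref{lem:compare} then gives
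\begin{equation}\label{eq:twoway}
N(A',r)\lesssim N(A,r)^{(d-p)/p}\quad\text{and}\quad N(A,r)\lesssim N(A',r)^{(d-q)/q},
\end{equation}
with constants independent of $r$. Letting $r\to0$, we get $(d-p)(d-q)\geq pq$, that is, $p+q\leq d$.

Next, take $A=B(x,R)$ and $A'=B(y,R)$, and let $\Delta=\diam f(A\times A')$. We claim that the hypothesis of Lemma \ref{lem:compare} holds with $\kappa=\kappa(\eta,d)$. As $A\times A'$ is a ball and $f$ is onto, $f(A\times A')$ contains an open Euclidean ball of radius $\Delta/(2\eta(1))$.

Suppose that $\HH^p_\infty(f(A\times\{a'\}))<\kappa\Delta^p$ for some $a'\in A'$. By Lemma \ref{lem:grid} and \eqref{eq:diam}, $A$ has an $\epsilon\diam(A\times A')$-map $g$ into a polyhedron of dimension at most $p-1$. Here $\epsilon$ depends only on $\kappa$, $\eta$, and $d$, and tends to zero with $\kappa$. Since $\dim A'\leq q$, the set $A'$ has an $\epsilon\diam(A\times A')$-map $g'$ into a polyhedron of dimension at most $q$. By \eqref{eq:diam}, $(g\times g')\circ f^{-1}$ is an $\eta(2\epsilon)\Delta$-map of $f(A\times A')$ into a polyhedron of dimension at most $d-1$. For small $\kappa$ this contradicts Lebesgue's theorem, and the claim follows.

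The claim is symmetric in the factors, so \eqref{eq:twoway} holds for balls of equal radius with constants depending only on $\eta$ and $d$. Because $p+q=d$, it reads
$$N(B(x,R),r)^{1/p}\approx N(B(y,R),r)^{1/q}.$$
The points $x$ and $y$ vary independently. Therefore both sides are comparable to $M(R,r):=N(B(y_0,R),r)^{1/q}$, for a fixed $y_0\in Y$.

Since the center is immaterial and $Y$ is doubling, changing $R$ or $r$ by a bounded factor changes $M(R,r)$ by a bounded factor. It follows that
$$M(R,r)\approx M(R,s)M(s,r)\quad\text{for }r\leq s\leq R.$$
Indeed, take a largest $s$-separated set in $B(y_0,R)$. The balls of radius $s$ about its points cover $B(y_0,R)$, which gives the upper bound. Those of radius $s/3$ are $s/3$ apart and lie in $B(y_0,2R)$, which gives the lower bound. We may thus take $\phi(r)=M(r,1)$ for $r\geq1$, and $\phi(r)=1/M(1,r)$ for $r<1$.

Finally, if $Y$ is Ahlfors $q$-regular, then $\phi(r)\approx r$. Give mass $r^p$ to each point of a maximal $r$-separated subset of $X$. Any weak limit of these measures as $r\to0$ shows that $X$ is Ahlfors $p$-regular. The converse is symmetric.
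\end{proof}

\section{The base of a quasiconformal cylinder}

Here we prove Theorem \ref{thm:john}. Let $D=G\times\RR^k$ and $d=n+k$, and let $f$ map $D$ onto the unit ball $K$-quasiconformally. Then $D\neq\RR^d$, and we take $u$, $\varrho$, and $\delta$ as in subsection \ref{subsec:qh}. All constants in this section depend only on $K$, $n$, and $k$.

Translations in $\RR^k$ preserve $u$ and $\varrho$. A translation by a vector of length $s$ moves $v$ a $\varrho$-distance at most $s/u(v)$. Projection onto a slice $G\times\{t\}$ does not increase $\varrho$-length, so any two points of a slice are joined by a geodesic inside it. We call such geodesics \emph{horizontal}.

\begin{lemma}\label{lem:geodesics}
There are constants $c_1,c_2,c_3\in(0,1)$ and $C_1\geq1$ with the following properties.
\begin{enumerate}[(i)]
\item On any geodesic $[v,v']$, we have $u\geq c_1\min\{u(v),u(v')\}$.
\item For each $r>0$, the part of a horizontal geodesic on which $r\leq u\leq2r$ is covered by two subarcs of bounded $\varrho$-length. A horizontal geodesic on which $u\leq s$ has Euclidean length at most $C_1s$.
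\item If $u(v)\leq s\leq c_2\diam G$, then there is a horizontal geodesic $[v,v^s]$ on which $u\leq s$, with $u(v^s)=s$ and $\varrho(v,v^s)\lesssim1+\log(s/u(v))$.
\item If $r\leq c_3\diam G$, then the first assertion of \textup{(ii)} holds for all geodesics.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r=\min\{u(v),u(v')\}$ and $w\in[v,v']$. Let $\tau$ be a translation in $\RR^k$ of length $r$, so that it moves $v$ and $v'$ by at most $1$. Then $\tau w$ is within $\delta+1$ of some $w'\in[v,v']$, and $|\varrho(v,w')-\varrho(v,w)|\leq\delta+2$. Hence $\varrho(w,\tau w)\leq2\delta+3$, and \eqref{eq:qh} gives $r\leq e^{2\delta+3}u(w)$.

(ii) Let $v$ and $v'$ be the first and last points of the geodesic at which $r\leq u\leq2r$. Let $\tau$ be a translation in $\RR^k$ of length $3e^\delta r$. If $w\in[v,v']$ is farther than $3e^\delta+\delta$ from both endpoints, then it lies within $\delta$ of $\tau[v,v']$. That geodesic lies in a slice at Euclidean distance $3e^\delta r$ from $w$, so \eqref{eq:qh} gives $u(w)\geq3r$. This proves the first assertion. The second follows by summing over $r=2^{-m}s$, $m\geq1$, since Euclidean length is the integral of $u$ with respect to $\varrho$-length.

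(iii) Take $c_2=1/(4C_1)$. The slice through $v$ contains a point at Euclidean distance more than $C_1s$ from $v$. By (ii), $u$ exceeds $s$ somewhere on a horizontal geodesic from $v$ to that point. Let $v^s$ be the first point on it where $u=s$. By (i), $c_1u(v)\leq u\leq s$ on $[v,v^s]$, so (ii) bounds the $\varrho$-length.

(iv) Define $v$ and $v'$ as in (ii), and put $s=3e^\delta r/c_1$. For suitable $c_3$, part (iii) applies to $v$ and $v'$. By (i), $u\geq3e^\delta r$ on $[v^s,(v')^s]$. By \eqref{eq:qh}, a point of $[v,v']$ at which $u\leq2r$ is not within $\delta$ of this geodesic. It is therefore within $\delta$ of $[v,v^s]$ or $[v',(v')^s]$, and both have bounded length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:john}]
Identify $G$ with $G\times\{0\}$. Let $w$ lie on a horizontal geodesic. By (i), we have $u\leq u(w)/c_1$ on one of the two arcs into which $w$ cuts it. By (ii), that arc has Euclidean length at most $C_1u(w)/c_1$. So $G$ is a John domain.

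For the measure bound, we may assume that $R\leq c_2\diam G$. Indeed, if $G$ is bounded, then $\partial G$ is covered by boundedly many balls of radius $c_2\diam G$. Let $r>0$ be small, with $R/r$ an integer, and let $x_1,\dots,x_N\in\partial G\cap B(x,R)$ be $(2C_1+3)r$-separated. It suffices to show that $N\lesssim(R/r)^{n-1}$.

By (ii) and (iii), there are points $y_i\in G$ with $u(y_i)=r$ and $|y_i-x_i|\leq(C_1+1)r$. These are $r$-separated. The points $y_i^R$ given by (iii) lie in a Euclidean ball of radius $\lesssim R$. After passing to a fixed proportion of the indices, we may assume that they all lie within Euclidean distance $R/2$, and hence within $\varrho$-distance $1$, of $o:=y_1^R$. Composing $f$ with a M\"obius map, we may also assume that $f(o)=0$.

Fix an integer $\Lambda>e^{2\delta}$, and consider the finite set
$$P=\left\{(y_i,t):1\leq i\leq N,\ t\in r\ZZ^k\cap\left([0,\Lambda R]\times[0,R]^{k-1}\right)\right\}.$$
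It splits into at least $N(R/r)^{k-1}$ rows, along each of which only $t_1$ varies. Put $\rho(v)=1-|f(v)|$. We estimate $\sum_P\rho^{d-1}$ from both sides.

Let $v$ and $v'$ be the ends of a row, and take for $[v,v^R]$ and $[v',(v')^R]$ the translates of $[y_i,y_i^R]$. By \eqref{eq:qh}, these two geodesics are more than $2\delta$ apart. Since $[v,v']$ is connected, one of its points lies within $\delta$ of $[v^R,(v')^R]$. The latter geodesic has length at most $\Lambda$ and starts at bounded distance from $o$. Hence the hyperbolic segment from $f(v)$ to $f(v')$ passes at bounded hyperbolic distance from $0$. For small $r$ it has hyperbolic length at least $1$, by \eqref{eq:qh}, and so $|f(v)-f(v')|\gtrsim1$.

Consecutive points $w,w'$ of the row satisfy $\varrho(w,w')\leq1$, whence $|f(w)-f(w')|\lesssim\rho(w)$. Thus the sum of $\rho$ over each row is $\gtrsim1$. By H\"older's inequality,
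\begin{equation}\label{eq:rows}
\sum_{v\in P}\rho(v)^{d-1}\gtrsim N(R/r)^{k-1}(R/r)^{2-d}=N(R/r)^{1-n}.
\end{equation}

For the upper bound, let the \emph{shadow} of $v\in P$ be the set of points of the unit sphere whose radii pass within hyperbolic distance $1$ of $f(v)$. It has measure $\gtrsim\rho(v)^{d-1}$. Points of $P$ whose shadows share a point all lie at bounded distance from a single geodesic of $D$. Since $u=r$ on $P$, they lie at bounded distance from the part of that geodesic where $u\approx r$. For small $r$, part (iv) and \eqref{eq:qh} place them in boundedly many Euclidean balls of radius $\lesssim r$. As $P$ is $r$-separated, the shadows have bounded overlap. Therefore $\sum_P\rho^{d-1}\lesssim1$, and \eqref{eq:rows} completes the proof.
\end{proof}

\section{A half-space with walls}\label{sec:walls}

We now construct the domain of Theorem \ref{thm:main} and study it in $\RR^3$.

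\subsection{The construction}
Let $\UH=\{(x,y,z)\in\RR^3:z>0\}$. For $j\geq0$, set
$$\epsilon_j=2^{-j-10},\qquad a_0=1,\qquad b_j=\epsilon_ja_j,\qquad r_j=\epsilon_jb_j,\qquad a_{j+1}=\epsilon_jr_j.$$
We define finite families $\cS_j$ of segments of the form
$$S=[\alpha,\beta]\times\{c\}\times\{0\},\qquad\alpha,\beta\in2a_j\ZZ.$$
The family $\cS_0$ consists of $[0,2]\times\{0\}\times\{0\}$. For each interval $[ma_j,(m+1)a_j]\subset[\alpha,\beta]$ with $m\in\ZZ$, the segment $S\in\cS_j$ has the two \emph{children}
$$[ma_j+10b_j,\ (m+1)a_j-10b_j]\times\{c\pm b_j\}\times\{0\}.$$
The family $\cS_{j+1}$ consists of all children of members of $\cS_j$.

For $S\in\cS_j$, let $h_S(x)=\dist(x,2a_j\ZZ)$ on $[\alpha,\beta]$, and $h_S=0$ elsewhere. The \emph{wall} over $S$ is
$$W_S=\{(x,c,z):0<z\leq h_S(x)\}.$$
It is a row of triangular teeth of height $a_j$. Put
$$G_{-1}=\UH,\qquad G_j=G_{j-1}\setminus\bigcup_{S\in\cS_j}W_S,\qquad G=\bigcap_{j\geq 0}G_j.$$
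Each compact subset of $\UH$ meets only finitely many walls, so $G$ is open. It is connected, because upward vertical rays from points of $G$ stay in $G$.

Let $T(S,s)$ be the box of points of $\UH$ at $\ell^\infty$-distance at most $s$ from $S$. For $S\in\cS_{j+1}$ with parent $\hat S$, put $U_S=T(S,b_j/2)$. Then
\begin{equation}\label{eq:nested}
W_S\subset T(S,3a_{j+1})\subset U_S\subset T(\hat S,3a_j)\setminus W_{\hat S}.
\end{equation}
Different children of one parent have disjoint boxes $U_S$. By induction, the boxes $U_S$ with $S\in\cS_{j+1}$ are pairwise disjoint and lie in $G_j$. In particular, the only walls that meet $U_S$ are those over $S$ and its descendants.

\subsection{Non-embeddability}
We allow additive errors in the next lemma so that it also applies to the boundary of $G$. Write $z(v)$ for the height of a point $v$.

\begin{lemma}\label{lem:diamond}
Let $L\geq1$. There is no map $\varphi$ from $G$ into a Hilbert space such that, for all $v,w\in G$,
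$$\frac{d_G(v,w)-z(v)-z(w)}{L}\leq\|\varphi(v)-\varphi(w)\|\leq\ell_G(v,w)+z(v)+z(w).$$
\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists. For $j\geq1$ and $S\in\cS_j$, the \emph{lift} $[\alpha,\beta]\times\{c\}\times\{2a_j\}$ of $S$ lies in $G$, and $\beta-\alpha\geq a_{j-1}/2$. Hence
$$\lambda_j:=\max_{S\in\cS_j}\frac{\|\varphi(\beta,c,2a_j)-\varphi(\alpha,c,2a_j)\|}{\beta-\alpha}\leq2.$$
We reach a contradiction by proving that
\begin{equation}\label{eq:gain}
\lambda_{j+1}^2\geq\lambda_j^2+\frac1{16L^2}-o(1)\quad\text{as }j\to\infty.
\end{equation}

Let $S$ attain the maximum. The points $(2ma_j,c,2a_{j+1})$, with $m\in\ZZ$ and $2ma_j\in[\alpha,\beta]$, lie in $G$. The first and last of them are joined to the ends of the lift of $S$ by vertical segments in $G$, of length at most $2a_j=o(\beta-\alpha)$. By the triangle inequality, two consecutive ones, $v$ and $v'$, satisfy
$$\|\varphi(v)-\varphi(v')\|\geq(2\lambda_j-o(1))a_j.$$

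Let $w^\pm=\frac12(v+v')\pm(0,b_j,0)$. These points lie on opposite sides of the tooth between $v$ and $v'$. A curve joining them in $G$ meets the plane $\{y=c\}$ outside that tooth, so $d_G(w^+,w^-)\geq(a_j-2a_{j+1})/\sqrt2$. Therefore
$$\|\varphi(w^+)-\varphi(w^-)\|\geq\frac{a_j}{2L}.$$

In a Hilbert space, the sum of the squares of the four sides of a quadrilateral is at least the sum of the squares of its diagonals. So for one of the four pairs $\{v,w^\pm\}$, $\{v',w^\pm\}$, the images are at squared distance at least
$$\left(\lambda_j^2+\frac1{16L^2}-o(1)\right)a_j^2.$$
The two points of this pair are joined to the two ends of the lift of a child of $S$ by segments of length at most $11b_j=o(a_j)$. These segments lie in $G$, since they are at height $2a_{j+1}$ and meet the plane $\{y=c\}$ only at $v$ or $v'$. The child has length at most $a_j$, and \eqref{eq:gain} follows.
\end{proof}

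\subsection{Flattening one generation}
Let $A_\pm$ denote the shears $(x,y,z)\mapsto(x,y\pm x,z)$.

\begin{lemma}\label{lem:flatten}
For each $j\geq0$, there is a homeomorphism $f_j\colon G_j\to G_{j-1}$ with the following properties.
\begin{enumerate}[(i)]
\item It is locally bi-Lipschitz with an absolute constant, and it does not increase height.
\item It is the identity outside the boxes $T(S,3a_j)$, $S\in\cS_j$, and it maps each $T(S,3a_j)\setminus W_S$ onto $T(S,3a_j)$.
\item On each box $U_{S'}$, $S'\in\cS_{j+1}$, it is affine with linear part $A_+$ or $A_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin in the $(y,z)$-plane. Map the boundary of the square $[0,3]^2$ to itself by fixing $(3,0)$, $(3,3)$, and $(0,3)$, sending
$$(0,1)\mapsto(0,0),\qquad(0,0)\mapsto(1,0),\qquad(1,0)\mapsto(2,0),$$
and interpolating affinely between these six points. Extend this to the square by coning, with $(1,1)\mapsto(2,1)$. Extend by the identity to the rest of the quadrant, and by reflection to $y<0$. The result is a homeomorphism
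$$\sigma\colon\{z>0\}\setminus(\{0\}\times(0,1])\to\{z>0\}$$
with finitely many affine pieces. It does not increase $z$, as one checks at the vertices. Also,
\begin{equation}\label{eq:sigma}
\sigma(y,z)=(y\pm1,z)\quad\text{when }0<z\leq\pm y\leq1.
\end{equation}

Let $S\in\cS_j$, and translate so that $c=0$. On $T(S,3a_j)\setminus W_S$, define
$$f_j(x,y,z)=\left(x,\ h_S(x)\,\sigma\left(\frac{y}{h_S(x)},\frac{z}{h_S(x)}\right)\right)\quad\text{where }h_S(x)>0.$$
Let $f_j$ be the identity at all points not covered by these formulas. This is a piecewise affine homeomorphism, and its linear parts belong to a fixed finite set of invertible matrices. Properties (i) and (ii) follow.

If $S'$ is a child of $S$, then on $U_{S'}$ the function $h_S$ is affine with slope $\pm1$, and
$$0<z\leq b_j/2\leq|y|\leq3b_j/2\leq h_S(x).$$
By \eqref{eq:sigma}, $f_j(x,y,z)=(x,y\pm h_S(x),z)$ there, which gives (iii).
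\end{proof}

\section{Corrugations}

Fix $k\geq0$, and write points of $\RR^3\times\RR^k$ as $(x,y,z,t)$. From now on, constants may depend on $k$, and maps of $\RR^3$ act as the identity on $t$. Our aim is to modify $f_j$ so that it becomes almost conformal near the walls of the next generation.

A corrugation lengthens only one direction, so we treat the $k$ directions in rotation. The directions awaiting their turn are recorded by the constant Riemannian metrics
$$g_j=dx^2+dy^2+dz^2+\sum_{i=1}^k2^{-[i+j]}\,dt_i^2,$$
where $[m]\in\{0,\dots,k-1\}$ is the residue of $m$ modulo $k$. For $k=0$ the sum is empty. There are only finitely many different $g_j$, so they are uniformly comparable to the Euclidean metric.

\begin{lemma}\label{lem:model}
For each $j$ and each sign, there is a smooth time-dependent vector field $V_\theta$, $0\leq\theta\leq1$, on $\RR^3\times\RR^k$ with the following properties.
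\begin{enumerate}[(i)]
\item It is bounded together with each of its derivatives, vanishes when $|y|+|z|$ is large, and is tangent to $\{z=0\}$.
\item Its time-one map $\Psi$ satisfies $(A_\pm\circ\Psi)^*g_j=2g_{j+1}$ at every point of $\{y=z=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(x,y,z)=(x\mp y,2y,\sqrt2z)$. Then
$$A_\pm E(x,y,z)=(x\mp y,\ y\pm x,\ \sqrt2z)$$
is a similarity of ratio $\sqrt2$. Hence
$$g':=(A_\pm E)^*g_j=2(dx^2+dy^2+dz^2)+\sum_{i=1}^k2^{-[i+j]}\,dt_i^2.$$
The linear maps $E_\theta=(1-\theta)\id+\theta E$ are invertible, fix the $x$-axis pointwise, and preserve $\{z=0\}$.

If $k=0$, then $g'=2g_{j+1}$, and we set $\Gamma_\theta=\id$. If $k\geq1$, then $2g_{j+1}$ is obtained from $g'$ by multiplying a single coefficient by $2^k$, namely that of $dt_i^2$ with $[i+j]=k-1$. Consider the $(y,t_i)$-plane with the metric $g'$. Let $\gamma_\theta$ be the constant speed parametrization of the graph $y=\theta M\sin(2\pi t_i)$ with
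$$\gamma_\theta(0)=0\quad\text{and}\quad\gamma_\theta(s+1)=\gamma_\theta(s)+(0,1).$$
Choose $M$ so that the speed of $\gamma_1$ is $2^{k/2}$ times that of $\gamma_0$. Let $\nu_\theta$ be the normal field along $\gamma_\theta$ that has length $\sqrt2$, depends continuously on $\theta$, and equals $(1,0)$ when $\theta=0$. Define $\Gamma_\theta$ by
$$(y,t_i)\mapsto\gamma_\theta(t_i)+y\,\nu_\theta(t_i),$$
leaving the other coordinates unchanged. Then $\Gamma_0=\id$, and $\Gamma_1^*g'=2g_{j+1}$ on $\{y=0\}$.

In either case, put $\psi_\theta=E_\theta\circ\Gamma_\theta$. These maps preserve $\{z=0\}$ and commute with integer translations in $x$ and $t$. By compactness, there is an $s_0>0$ such that each of them embeds the tube $\{|y|,|z|<s_0\}$. Let $\zeta(y,z)$ be smooth, compactly supported in $(-s_0,s_0)^2$, and equal to $1$ near the origin. Define
$$V_\theta\circ\psi_\theta=\zeta\,\partial_\theta\psi_\theta$$
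on the tube, and let $V_\theta=0$ off its image. This field is smooth and periodic in $x$ and $t$, and it satisfies (i). Where $\zeta=1$, the curves $\theta\mapsto\psi_\theta(v)$ are trajectories. So $\Psi=E\circ\Gamma_1$ near $\{y=z=0\}$, which gives (ii).
\end{proof}

Only finitely many such fields are needed, and we fix them once and for all. Put
$$Z_j=\bigcup_{S\in\cS_j}T(S,3a_j)\times\RR^k.$$
These sets are closed in $\UH\times\RR^k$. By \eqref{eq:nested}, they decrease, and $Z_j\subset G_{j-1}\times\RR^k$.

\begin{proposition}\label{prop:step}
There are a constant $C$ and homeomorphisms
$$F_j\colon G_j\times\RR^k\to G_{j-1}\times\RR^k,\qquad j\geq0,$$
with the following properties.
\begin{enumerate}[(i)]
\item $F_j$ is locally $C$-bi-Lipschitz, moves points by at most $Ca_j$, and increases height by at most a factor $C$.
\item $F_j$ is the identity outside $Z_j$, and it maps points of $Z_j$ into $Z_j$.
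\item At points of $Z_{j+1}$, the map $F_j$ is smooth and
$$(1+C\epsilon_j)^{-1}\,2g_{j+1}\leq F_j^*g_j\leq(1+C\epsilon_j)\,2g_{j+1}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For any finite set of indices $j$, we may take $F_j=f_j$ at the cost of increasing $C$. So assume that $j$ is large.

Let $S\in\cS_{j+1}$, and translate so that $S=[\alpha,\beta]\times\{0\}\times\{0\}$. Let $A_\pm$ be the linear part of $f_j$ on $U_S$, and take $V_\theta$ and $\Psi$ from Lemma \ref{lem:model} for this $j$ and this sign. Let $\chi\colon\RR\to[0,1]$ be smooth, with $|\chi'|\lesssim1/b_j$, equal to $1$ within distance $b_j/4$ of $[\alpha,\beta]$, and equal to $0$ beyond distance $b_j/3$. On the closed half-space $\{z\geq0\}$, consider the field
$$v\mapsto\chi(x)\,r_jV_\theta(v/r_j).$$
It has size $\lesssim r_j$ and derivative $\lesssim1$, and it is tangent to $\{z=0\}$. Since $r_j/b_j=\epsilon_j$ is small, it vanishes on $(\UH\setminus U_S)\times\RR^k$.

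Add these disjointly supported fields over all $S\in\cS_{j+1}$, and let $\Phi_j$ be the time-one map of the sum. By Gr\"onwall's inequality, $\Phi_j$ is a bi-Lipschitz homeomorphism of the closed half-space, with constant independent of $j$. It preserves $\{z=0\}$, and so it changes height by a bounded factor. It moves points by $\lesssim r_j$, preserves each $U_S\times\RR^k$, and fixes all other points of $\UH\times\RR^k$. By Lemma \ref{lem:flatten} and \eqref{eq:nested}, the map $F_j=f_j\circ\Phi_j$ satisfies (i) and (ii).

A trajectory starting in $T(S,3a_{j+1})\times\RR^k$ stays in the interior of $U_S\times\RR^k$, and in the region where $\chi=1$. Near a point $v$ of this set, we therefore have $\Phi_j=r_j\Psi(\cdot/r_j)$, and so
$$DF_j(v)=A_\pm\,D\Psi(v/r_j).$$
The point $v/r_j$ lies within $5a_{j+1}/r_j=5\epsilon_j$ of $\{y=z=0\}$, and $\Psi$ has bounded first and second derivatives. Thus (iii) follows from Lemma \ref{lem:model}(ii).
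\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:surface}}

Let $G$ be the domain of Section \ref{sec:walls}. Note that it does not depend on $k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $d_G\leq\ell_G$, a bi-Lipschitz embedding of $(G,\ell_G)$ into a Hilbert space would, after rescaling, contradict Lemma \ref{lem:diamond}.

Fix $k\geq0$, and consider the homeomorphisms
$$F^{(j)}=F_0\circ F_1\circ\dots\circ F_j\colon G_j\times\RR^k\to\UH\times\RR^k.$$
Points of $Z_j$ have height at most $3a_j$. By Proposition \ref{prop:step}(ii), the sequence $F^{(j)}$ is thus eventually constant on each compact subset of $G\times\RR^k$. Its limit $F$ is injective and locally bi-Lipschitz, and it moves points by at most $C\sum_ja_j<\infty$.

We check that $F$ maps onto $\UH\times\RR^k$. Points of $F^{(j)}(Z_{j+1})$ have height at most $3C^{j+1}a_{j+1}$, which tends to zero. So, for large $j$, a given point of $\UH\times\RR^k$ equals $F^{(j)}(v)$ with $v\in(G_j\times\RR^k)\setminus Z_{j+1}$. The set $Z_{j+1}$ contains $W_S\times\RR^k$ for all segments $S$ of later generations. Hence $v\in G\times\RR^k$ and $F(v)=F^{(j)}(v)$.

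It remains to bound the dilatation. Outside $Z_0$, the map $F$ is the identity. Let $v\in G\times\RR^k$ belong to $Z_j\setminus Z_{j+1}$. Near $v$ we have $F=F^{(j-1)}\circ F_j$, where $F^{(-1)}=\id$. For each $i<j$, Proposition \ref{prop:step}(ii) shows that the point $F_{i+1}\circ\dots\circ F_j(v)$ lies in $Z_{i+1}$, where (iii) applies to $F_i$. At the point $F_j(v)$, the chain rule then gives
$$\Pi^{-1}\,2^jg_j\leq(F^{(j-1)})^*g_0\leq\Pi\,2^jg_j,\quad\text{where }\Pi=\prod_{i\geq0}(1+C\epsilon_i)<\infty.$$
The metrics $g_j$ are uniformly comparable to the Euclidean metric, and $F_j$ is locally $C$-bi-Lipschitz. So $\|DF\|\,\|(DF)^{-1}\|$ is essentially bounded, independently of $j$. Hence $F$ is a quasiconformal map onto a half-space, which is M\"obius equivalent to a ball.

The last assertion of the theorem follows, because $G\times\RR^{n-3}$ with its inner length metric contains an isometric copy of $(G,\ell_G)$.
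\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $\hat G$ be the completion of $(G,d_G)$, and let $X=\hat G\setminus G$.

By Theorems \ref{thm:main} and \ref{thm:john}, $G$ is a John domain. Join a given point of $G$ by unit speed John curves to points tending to infinity. A subsequence converges to a $1$-Lipschitz curve $\gamma\colon[0,\infty)\to G$ with $\dist(\gamma(s),\partial G)\geq s/C$. Placing such curves in the slices, we see that Theorem \ref{thm:innerqs} applies to $D=G\times\RR^k$ and the map $F$ above.

The metric $d_D$ is comparable to the product of $d_G$ and the Euclidean metric. So $F$ extends to a quasisymmetric homeomorphism from $\hat G\times\RR^k$ onto the closed half-space. The extension sends $X\times\RR^k$ onto the boundary $\RR^{2+k}$. Taking $k=1$ and applying Theorem \ref{thm:gauge} shows that $X$ is Ahlfors $2$-regular.

Finally, moving straight down from a point $v\in G$, we reach a point $\pi(v)\in X$ at distance at most $z(v)$ from $v$ in $\hat G$. If $\iota$ were a bi-Lipschitz embedding of $X$ into a Hilbert space, scaled to be $1$-Lipschitz, then $\varphi=\iota\circ\pi$ would contradict Lemma \ref{lem:diamond}.
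\end{proof}

\end{document}
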